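# The Farey spin chain: ferromagnetism and Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Farey spin chain of Kleban and Özlük assigns to a word in the two Stern–Brocot matrices the logarithm of its trace as energy. We prove that the chain is ferromagnetic for every length, as their computations suggested. We then find all Gibbs measures at all temperatures, which settles a conjecture of Contucci, Kleban and Knauf. For $\beta\ge2$ the only extremal ones are the two frozen states, and for $\beta<2$ there is exactly one more. Finally, we show that the pair interaction at distance $d$ is asymptotic to $\kappa^2 2^{-d}/\log d$, where $\kappa$ is an integral of the Minkowski question mark function.

**Contents.** 1. Introduction. 2. Some properties of the products $M_w$. 3. Positivity of the interaction. 4. Gibbs measures for $\beta\ge2$. 5. Uniqueness of $\mu_\beta$. 6. The pair interaction $J(d)$. 7. Conclusion.

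## 1. Introduction

The Farey spin chain was introduced by Kleban and Özlük [13] in 1998 as a translation invariant model of statistical mechanics built from Farey fractions. Put
$$M_+=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad M_-=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad M_w=M_{w_1}\cdots M_{w_k}\quad (w\in\{\pm1\}^k).$$
The energy of the configuration $w$ is $\log\operatorname{tr}M_w$. With $w_X=\prod_{i\in X}w_i$, the *interaction coefficients* are defined by
$$\log \operatorname{tr}M_w=-\sum_{X\subset\{1,\dots,k\}}J_k(X)\,w_X. \tag{1}$$
The energy is unchanged when all spins are reversed, so $J_k(X)=0$ for odd $|X|$. The chain is called *ferromagnetic* if $J_k(X)\ge0$ for all $X\neq\emptyset$.

For a nonnegative matrix or vector, $\|\cdot\|$ denotes the sum of the entries. Replacing $\operatorname{tr}M_w$ by $\|M_w\|$ in (1) gives the grand canonical version of Knauf's number-theoretical spin chain. We denote its coefficients by $j_k(X)$.

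### 1.1. A brief survey of the literature

Knauf [14] realized $\zeta(s-1)/\zeta(s)$ as the partition function of a spin chain and proved that this chain is ferromagnetic. Guerra and Knauf [10] treated its interaction by a polymer expansion. Contucci and Knauf [5] showed that it has a single phase transition, at inverse temperature $\beta=2$. Positivity theorems for related chains with free ends are due to Degli Esposti, Isola and Knauf [6] and to Singer [18].

Kleban and Özlük proved that their chain has the same free energy as Knauf's. In [13, Section VI] they computed $J_k(X)$ for short chains and made three observations:

- all coefficients with $X$ nonempty and even were positive;
- they seemed to converge as $k\to\infty$, to the same limits as those of Knauf's chain;
- the pair interaction roughly halved with each additional site of separation.

Contucci, Kleban and Knauf [4] derived a polymer expansion for $J_k(X)$. The periodic boundary condition produces one polymer of the wrong sign, and they point out that positivity for finite $k$ therefore does not follow immediately. They proved that the mean square magnetization tends to $1$ for $\beta>2$ and to $0$ for $\beta<2$. They conjectured that there are exactly two extremal Gibbs measures at low temperature and one at high temperature.

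Later work concerns the order of the transition [9], spin expectations in Knauf's chain [8], and the free energy in an external field [2]. To our knowledge, both the ferromagnetism and the conjecture on Gibbs measures have remained open.

### 1.2. Boundary conditions and Gibbs measures

The paper [4] gives no formal definition of a Gibbs measure. We use the standard one, by the DLR equations, and spell it out here. Throughout, $\beta>0$.

A *boundary condition* is a nonnegative $2\times2$ matrix $N$ with $\|N\|=1$. For a finite interval $\Lambda\subset\mathbb Z$, let $\mathsf P_{\Lambda,N}$ be the probability on $\{\pm1\}^\Lambda$ proportional to $(\operatorname{tr}M_wN)^{-\beta}$. The Farey chain has $N=I/2$. Knauf's chain has $N=E/4$, where $E$ is the matrix of ones.

The trace vanishes in only two cases: $w$ is all plus and $N_{21}=1$, or $w$ is all minus and $N_{12}=1$. We call these two matrices $N$ *degenerate*, and for them we let $\mathsf P_{\Lambda,N}$ be the point mass at that word. With this convention $\mathsf P_{\Lambda,N}$ is continuous in $(\beta,N)$.

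If $|w|=n$, the column sums $\xi_1,\xi_2$ of $M_w$ satisfy $\xi_1+\xi_2\ge n+2$. Since $\det M_w=1$, the two normalized columns differ in each coordinate by $1/(\xi_1\xi_2)\le1/(n+1)$. The same holds for the rows. Hence, for $\eta\in\{\pm1\}^{\mathbb Z}$ and $\Lambda=[p,q]$, the limit
$$N_\Lambda(\eta)=\lim_{m,m'\to\infty}\frac{M_{\eta_{q+1}\dots\eta_{q+m}}\,N\,M_{\eta_{p-m'}\dots\eta_{p-1}}}{\|M_{\eta_{q+1}\dots\eta_{q+m}}\,N\,M_{\eta_{p-m'}\dots\eta_{p-1}}\|}=r\ell \tag{2}$$
exists, uniformly in $\eta$ and $N$, and does not depend on $N$. The column $r$ depends only on the spins to the right of $\Lambda$, the row $\ell$ only on those to the left, and $\|r\|=\|\ell\|=1$.

A probability $\mu$ on $\{\pm1\}^{\mathbb Z}$ is a *Gibbs measure* if, for every $\Lambda$, the conditional law of $\eta_\Lambda$ given the other spins is $\mathsf P_{\Lambda,N_\Lambda(\eta)}$. This condition is linear in $\mu$. The point masses $\delta_+$ and $\delta_-$ at the two constant configurations satisfy it for every $\beta$, since they produce degenerate boundary conditions. We call them the *frozen states*.

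### 1.3. Aims and description of results

We prove that the Farey chain is ferromagnetic, and that its interaction dominates Knauf's coefficient by coefficient (Theorem 1).

Next we classify the Gibbs measures, without assuming translation invariance. For $\beta\ge2$, the critical point included, they are the mixtures of $\delta_+$ and $\delta_-$ (Theorem 2). For $\beta<2$ there is exactly one further extremal measure $\mu_\beta$, and it is the limit for every fixed nondegenerate boundary condition (Theorem 3). Thus the low temperature half of the conjecture of [4] holds as stated. The high temperature half holds once the frozen states are set aside, and this proviso is necessary.

Lastly, we show that the limiting interactions of the two chains agree, and that the halving of the pair interaction holds up to a logarithmic factor, which we determine (Proposition 3 and Theorem 4).

Section 2 collects elementary estimates. In Section 3 we prove positivity by a recursion for power series. Sections 4 and 5 treat the Gibbs measures. In Section 6 we identify the pair interaction with a moment sequence, whose generating function is governed by a three term functional equation. The last section contains some remarks.

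## 2. Some properties of the products $M_w$

Inequalities between matrices are entrywise. We shall constantly use
$$M_\pm\ge I,\qquad E\le M_\pm M_\mp\le2E,\qquad \|MM'\|\le\|M\|\,\|M'\|. \tag{3}$$
By the first of these, deleting letters from $w$ can only decrease $M_w$. Note also that $M_w^T=M_{w^*}$, where $w^*$ is $w$ read backwards with all signs changed.

A *block* is a maximal run of equal letters. We write $b(w)$ for the number of blocks of $w$, and $a,a'$ for the lengths of the first and the last block.

**Lemma 1.** *If $w$ is not constant, then for every boundary condition $N$,*
$$\frac{\|M_w\|}{9aa'}\le\operatorname{tr}M_wN\le\|M_w\|.$$

*Proof.* We have $M_+^aM_-=\begin{pmatrix}1&1\\a&a+1\end{pmatrix}$, and symmetrically for $M_-^aM_+$. So one row of $M_w$ lies between $a$ and $a+1$ times the other, and each entry is at least $1/(a+2)$ of its column sum. By transposition, each column sum is at least $\|M_w\|/(a'+2)$. Finally, $\operatorname{tr}M_wN$ is a convex combination of the entries. $\blacksquare$

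**Proposition 1.** *Let the intervals $\Lambda_n$ exhaust $\mathbb Z$, and let $N_n$ be any boundary conditions. Every weak limit point of $\mathsf P_{\Lambda_n,N_n}$ is a Gibbs measure.*

*Proof.* Fix $\Lambda$. Given the spins in $\Lambda_n\setminus\Lambda$, the law on $\Lambda$ is $\mathsf P_{\Lambda,N'}$, where $N'$ is the quotient in (2) with $N=N_n$. This is also true when $N_n$ is degenerate. The convergence in (2) is uniform, $N_\Lambda(\eta)$ is continuous in $\eta$, and $\mathsf P_{\Lambda,N}$ is continuous in $N$. So the DLR equations hold in the limit. $\blacksquare$

The two sides of the phase transition appear in the following lemma. Put $z_n=\sum_{|w|=n}\|M_w\|^{-\beta}$. By (3), $z_{m+n}\ge z_mz_n$.

**Lemma 2.** *(i) If $\beta\ge2$, the expectation of $b(w)$ under $\mathsf P_{\Lambda,N}$ is $o(|\Lambda|)$, uniformly in $N$.*

*(ii) If $\beta<2$, there is $\rho>1$ such that $z_n\gg\rho^n$.*

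Part (ii) is known from [5]. We include a short proof.

*Proof.* Let $\lambda(w)=1/(\xi_1\xi_2)$, where $\xi_1,\xi_2$ are the column sums of $M_w$. Appending a letter replaces one column sum by $\xi_1+\xi_2$, so $\lambda(w+)+\lambda(w-)=\lambda(w)$. Hence $\lambda$ defines a probability on one-sided infinite sequences. (It is Lebesgue measure in the Farey coding.) Clearly $\|M_w\|^{-2}\le\lambda(w)$.

Suppose that $w$ ends with the first letter of a new block. Then the ratio $\theta$ of the larger column sum to the smaller lies in $[1,2]$, and this block reaches length $j$ with conditional probability $\theta/(\theta+j-1)$. So the successive block lengths $a_1,a_2,\dots$ satisfy
$$\frac1j\le\lambda(a_i\ge j\mid a_1,\dots,a_{i-1})\le\frac2j. \tag{4}$$

(i) Let $n=|\Lambda|$. We may assume that $N$ is nondegenerate. The partition function is at least $\|M_+^n\|^{-\beta}=(n+2)^{-\beta}$. By Lemma 1, a nonconstant word has weight at most $(9n^2)^\beta\lambda(w)$.

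Fix $\varepsilon>0$ and choose $K$ with $\sum_{j\le K}1/j\ge3/\varepsilon$. If $b(w)>\varepsilon n$, then $\sum_{i\le\varepsilon n}\min(a_i,K)\le n$. By (4), each term has conditional mean at least $3/\varepsilon$. Azuma's inequality shows that the event has exponentially small $\lambda$-probability. Hence $\mathsf P_{\Lambda,N}(b>\varepsilon n)\to0$ uniformly in $N$.

(ii) By supermultiplicativity, it suffices to find one $n\ge1$ with $z_n>1$. By (4), the first $h$ blocks are all shorter than $4h$ with probability at least $1/2$. On this event, stop the sequence at the first letter of the next block.

The resulting words have length at most $4h^2$. They satisfy $\|M_w\|^{-2}\ge\frac29\lambda(w)$, because $\theta\le2$. They also satisfy $\|M_w\|\ge2^{h/2}$, by (3), because they contain an alternating subsequence of length $h+1$. Therefore
$$\sum_{1\le n\le4h^2}z_n\ge\tfrac19\,2^{(2-\beta)h/2},$$
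and this exceeds $4h^2$ for large $h$. $\blacksquare$

## 3. Positivity of the interaction

We pass to the basis that diagonalizes $M_++M_-$. Its eigenvalues $3$ and $1$ also underlie the polymer expansions of [10] and [4]. Let
$$c=\frac13,\qquad U=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad L(x)=\begin{pmatrix}1&x\\-x&c\end{pmatrix}.$$
Then $U^2=I$ and $UM_sU=\frac32L(s/3)$ for $s=\pm1$.

We now replace the numbers $w_i/3$ by independent variables $x_i$. Let $\mathcal A$ be the Banach algebra of real power series in $x_1,\dots,x_k$ that converge absolutely at $(\frac13,\dots,\frac13)$. The norm $|f|$ is the sum of the absolute values of the terms at that point. Write $f\succeq0$ if all coefficients of $f$ are nonnegative. In that case $|f|=f(\frac13,\dots,\frac13)$.

Define the polynomial $P_n$ and the power series $u_n,v_n,q_n$ by
$$L(x_1)\cdots L(x_n)=P_n\begin{pmatrix}1&u_n\\-v_n&c^n-q_n\end{pmatrix}. \tag{5}$$
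The series $q_n$ carries the effect of closing the chain into a ring. Its positivity is the main point. To make the induction close, we prove along with it a comparison between $u_n$ and $v_n$.

**Proposition 2.** *For $1\le n\le k$, the polynomial $P_n$ is invertible in $\mathcal A$, we have $|u_n|\le1$, and*
$$u_n\succeq0,\qquad q_n\succeq0,\qquad u_n-c^{n-1}v_n\succeq0.$$

*Proof.* For $n=1$ we have $P_1=1$, $u_1=v_1=x_1$ and $q_1=0$. Assume the statement for $n$, and write $x=x_{n+1}$. Multiplying (5) on the right by $L(x)$ gives
$$P_{n+1}=P_n(1-xu_n),\qquad u_{n+1}=\frac{x+cu_n}{1-xu_n},\qquad v_{n+1}=\frac{v_n+x(c^n-q_n)}{1-xu_n}, \tag{6}$$
and
$$q_{n+1}=\frac{x(v_n-c^{n+1}u_n)+cq_n}{1-xu_n}. \tag{7}$$
Since $|xu_n|\le\frac13$, the element $1-xu_n$ is invertible in $\mathcal A$, and its inverse is $\succeq0$. Thus $P_{n+1}$ is invertible, $u_{n+1}\succeq0$, and $|u_{n+1}|\le(\frac13+\frac13)/(1-\frac13)=1$. Next, by (6),
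$$u_{n+1}-c^nv_{n+1}=\frac{x(1-c^{2n}+c^nq_n)+c(u_n-c^{n-1}v_n)}{1-xu_n}\succeq0.$$

It remains to treat (7). With $D=\operatorname{diag}(1,-1)$ we have $L(x)^T=DL(x)D$. Hence reversing the order of $x_1,\dots,x_n$ interchanges $u_n$ and $v_n$. The induction hypothesis therefore also gives $v_n-c^{n-1}u_n\succeq0$. Since $c<1$ and $u_n\succeq0$, we get $v_n-c^{n+1}u_n\succeq0$. So $q_{n+1}\succeq0$. $\blacksquare$

**Theorem 1.** *For every $k$ and every nonempty $X\subset\{1,\dots,k\}$ of even cardinality,*
$$J_k(X)\ge j_k(X)>0.$$
*In particular, the Farey spin chain is ferromagnetic.*

*Proof.* At the point $x_i=w_i/3$, formula (5) gives
$$\|M_w\|=2\left(\tfrac32\right)^kP_k,\qquad \operatorname{tr}M_w=\left(\tfrac32\right)^kP_k\,(1+c^k-q_k).$$
Taking $w$ to be all plus shows that $|q_k|<1+c^k$. Hence, up to additive constants,
$$-\log\|M_w\|=\sum_{n=1}^{k-1}\sum_{m\ge1}\frac{(x_{n+1}u_n)^m}{m},\qquad -\log\frac{\operatorname{tr}M_w}{\|M_w\|}=\sum_{m\ge1}\frac1m\Big(\frac{q_k}{1+c^k}\Big)^m. \tag{8}$$
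Both series converge in $\mathcal A$, and both are $\succeq0$.

At $x_i=w_i/3$, a monomial becomes a positive multiple of $w_Y$, where $Y$ is the set of indices with odd exponent. The first series thus gives $j_k(X)\ge0$, and the second gives $J_k(X)-j_k(X)\ge0$.

For strict positivity, let $X=\{i_1<\dots<i_m<n+1\}$ with $m$ odd. By (6), $u_n$ contains each of $x_1,\dots,x_n$ with a positive coefficient. So $(x_{n+1}u_n)^m$ contains $x_{i_1}\cdots x_{i_m}x_{n+1}^m$ with a positive coefficient, and this monomial contributes to $j_k(X)$. $\blacksquare$

The Griffiths–Kelly–Sherman inequalities [11] state that for a ferromagnetic interaction every correlation $\langle w_X\rangle$ is nonnegative and nondecreasing in each coefficient. They now apply to the Farey chain.

**Corollary 1.** *For every $k$, the correlations $\langle w_X\rangle$ of the Farey chain are nonnegative, are nondecreasing in $\beta$, and are at least those of Knauf's grand canonical chain.*

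## 4. Gibbs measures for $\beta\ge2$

By Lemma 2, sign changes have density zero. To exclude them altogether, we show that they are about equally likely at all positions. For a nonnegative column $r$ with $\|r\|=1$, put
$$Z_m(r)=\sum_{|w|=m}\|M_wr\|^{-\beta}.$$
Up to a constant factor, this is the partition function for the boundary condition $\frac12r\,(1,1)$.

**Lemma 3.** *If $\beta\ge2$, then $Z_{m+1}(r)/Z_m(r)\to1$ as $m\to\infty$, uniformly in $r$.*

*Proof.* Write $\omega(w)=\|M_wr\|^{-\beta}$. Doubling the $i$th letter is a bijection from the pairs $(w,i)$ with $|w|=m$ and $1\le i\le m$ onto the pairs $(w',i)$ with $|w'|=m+1$ and $w'_i=w'_{i+1}$. A given $w'$ occurs in $m+1-b(w')$ pairs.

If the $i$th letter lies in a block of $w$ of length $j$, then $M_w\le M_{w'}\le(1+1/j)M_w$. Hence $(1-\beta/j)\,\omega(w)\le\omega(w')\le\omega(w)$. Summing over all pairs, we obtain
$$\sum_{|w|=m}\big(m-\beta b(w)\big)\omega(w)\le\sum_{|w'|=m+1}\big(m+1-b(w')\big)\omega(w')\le mZ_m(r).$$
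By Lemma 2(i), the first sum is $(1+o(1))mZ_m(r)$ and the second is $(1+o(1))mZ_{m+1}(r)$, uniformly in $r$. $\blacksquare$

**Theorem 2.** *For $\beta\ge2$, the Gibbs measures are exactly the convex combinations of $\delta_+$ and $\delta_-$. The finite Farey chains converge weakly to $\frac12(\delta_++\delta_-)$.*

*Proof.* Let $\mu$ be a Gibbs measure, and put $\pi_j=\mu(\eta_j\ne\eta_{j+1})$. Take $\Lambda=[-n,n+1]$ and a nondegenerate boundary condition $r\ell$, with partition function $Z$.

A sign change at $(j,j+1)$ inserts into the product a factor between $E$ and $2E$. We have $\ell MEM'r=\|\ell M\|\,\|M'r\|$, and $\sum_{|w|=m}\|\ell M_w\|^{-\beta}=Z_m(\ell^T)$ by transposition. Therefore
$$2^{1-\beta}\le\frac{Z\;\mathsf P_{\Lambda,r\ell}(w_j\ne w_{j+1})}{Z_{n+j}(\ell^T)\,Z_{n-j}(r)}\le2.$$
Fix $i$ and $j$. By Lemma 3, for large $n$ and all such $r,\ell$,
$$\mathsf P_{\Lambda,r\ell}(w_j\ne w_{j+1})\ge2^{-\beta-1}\,\mathsf P_{\Lambda,r\ell}(w_i\ne w_{i+1}).$$
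For degenerate $r\ell$ both sides vanish. Integrating against $\mu$ gives $\pi_j\ge2^{-\beta-1}\pi_i$ for all $i,j\in\mathbb Z$.

On the other hand, Lemma 2(i) gives $\sum_{|j|\le n}\pi_j=o(n)$. So every $\pi_i$ is zero, and $\mu$ is carried by the two constant configurations. The last assertion follows from Proposition 1 and the symmetry under reversal of all spins. $\blacksquare$

## 5. Uniqueness of $\mu_\beta$

For $\beta<2$ we compare all boundary conditions with Knauf's. Write $\mathsf Q_\Lambda=\mathsf P_{\Lambda,E/4}$.

**Theorem 3.** *Let $0<\beta<2$. There is exactly one Gibbs measure $\mu_\beta$ that gives no mass to the two constant configurations. The Gibbs measures are exactly the convex combinations of $\mu_\beta$, $\delta_+$ and $\delta_-$. For every fixed nondegenerate $N$, and in particular for the Farey chain, $\mathsf P_{\Lambda,N}\to\mu_\beta$ weakly as $\Lambda\uparrow\mathbb Z$.*

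*Proof.* Let $n=|\Lambda|$, and let $R_j$ be the event that $j$ prescribed consecutive spins are equal. Deleting these letters does not increase $\|M_w\|$. So, by Lemma 2(ii),
$$\mathsf Q_\Lambda(R_j)\le\frac{2z_{n-j}}{z_n}\le\frac2{z_j}\ll\rho^{-j}. \tag{9}$$
Let $\mu_\beta$ be any weak limit point of $\mathsf Q_\Lambda$. It is a Gibbs measure by Proposition 1, and by (9) it gives no mass to the constant configurations.

For an arbitrary $N$, let $\mathsf P^*_{\Lambda,N}$ be the probability on nonconstant words proportional to $(\operatorname{tr}M_wN)^{-\beta}$. Its density with respect to $\mathsf Q_\Lambda$ is $\phi/\mathsf Q_\Lambda[\phi]$, where $\phi$ vanishes on constant words and otherwise
$$\phi(w)=\Big(\frac{\|M_w\|}{\operatorname{tr}M_wN}\Big)^{\beta}\in\big[1,(9aa')^\beta\big]$$
by Lemma 1. By (9), $a$ and $a'$ have exponential tails under $\mathsf Q_\Lambda$. Hence $\mathsf Q_\Lambda[\phi^2]\le C^2$, with $C$ depending only on $\beta$. Also by (9), the constant words have $\mathsf Q_\Lambda$-probability $o(1)$. For every event $V$ depending on finitely many spins we thus get, for large $\Lambda$ and uniformly in $N$,
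$$C^{-1}\mathsf Q_\Lambda(V)-o(1)\le\mathsf P^*_{\Lambda,N}(V)\le2C\,\mathsf Q_\Lambda(V)^{1/2}. \tag{10}$$
The upper bound is the Cauchy–Schwarz inequality.

Let $\mu$ be a Gibbs measure with no mass at the constant configurations. The DLR equations give
$$\mu(V)\ge\mu(\eta_\Lambda\text{ is not constant})\cdot\inf_N\mathsf P^*_{\Lambda,N}(V).$$
The first factor tends to $1$. Passing to the limit along the sequence that defines $\mu_\beta$, we obtain $\mu\ge C^{-1}\mu_\beta$.

Now let $t$ be the largest number with $\mu\ge t\mu_\beta$. If $t<1$, then $(\mu-t\mu_\beta)/(1-t)$ is again a Gibbs measure with no mass at the constant configurations. It therefore dominates $C^{-1}\mu_\beta$, contrary to the maximality of $t$. Hence $\mu=\mu_\beta$. A general Gibbs measure is reduced to this case by subtracting its masses at the two constant configurations.

Finally, fix a nondegenerate $N$. The weights of the two constant words are at most $(\operatorname{tr}M_\pm N)^{-\beta}$, while the partition function is at least $z_n$, which tends to infinity. So $\mathsf P_{\Lambda,N}$ and $\mathsf P^*_{\Lambda,N}$ have the same limit points. These are Gibbs measures, and by (9) and (10) they give $R_j$ probability $O(\rho^{-j/2})$. Hence they all equal $\mu_\beta$. $\blacksquare$

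By uniqueness, $\mu_\beta$ is invariant under translations and under reversal of all spins.

**Corollary 2.** *For every finite $X\subset\mathbb Z$ of even cardinality, $\int\eta_X\,d\mu_\beta$ is nondecreasing in $\beta$ and tends to $1$ as $\beta\uparrow2$.*

*Proof.* Monotonicity follows from Corollary 1. Since $\mathsf P_{\Lambda,N}$ is continuous in $(\beta,N)$, every limit point of $\mu_\beta$ as $\beta\uparrow2$ is a Gibbs measure at $\beta=2$. Now apply Theorem 2. $\blacksquare$

## 6. The pair interaction $J(d)$

In this section $\mathbb E$ denotes expectation over independent fair signs. Let $F(x)=\,?\big(\frac{x}{1+x}\big)$ for $x\ge0$, where $?$ is the Minkowski question mark function. We need the following known facts [1, Sections 1 and 2].

The function $F$ is continuous. It is the limit distribution function of the image of $1$ under a long composition of the maps $y\mapsto y/(1+y)$ and $y\mapsto y+1$, chosen independently with equal probabilities. Moreover,
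$$F(x)+F(1/x)=1,\qquad 1-F(x)=O(2^{-x}),\qquad 2F=\,?\ \text{ on }[0,1].$$

These two maps describe the action of $M_+$ and $M_-$ on the directions of columns $(y,1)^T$, and also of rows $(1,x)$. So, for fair random spins, the vectors in (2) are proportional to $(y,1)^T$ and $(1,x)$, where $x$ and $y$ are independent with law $dF$.

**Proposition 3.** *For nonempty $X\subset\{1,\dots,n\}$, the limit $J(X)=\lim_kJ_k(X)$ exists, and*
$$J(X)=-\mathbb E\big[w_X\log(\ell M_wr)\big],\qquad |w|=n.$$
*The coefficients $j_k(X+m)$ have the same limit when $m\to\infty$ and $k-m\to\infty$.*

*Proof.* Let $w'$ consist of the remaining $k-n$ letters, and put $N=M_{w'}/\|M_{w'}\|$. Since $\mathbb Ew_X=0$, we have $J_k(X)=-\mathbb E[w_X\log\operatorname{tr}M_wN]$. By (2), $N$ converges in law to $r\ell$.

If $a,a'$ refer to $w'$, then $(9aa')^{-1}\le\operatorname{tr}N\le\operatorname{tr}M_wN\le\|M_w\|$. The first inequality follows from Lemma 1, and is immediate for constant $w'$. As $a$ and $a'$ have geometric tails, the logarithms are uniformly integrable, and the first claim follows.

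For Knauf's chain, $N$ is proportional to $M_{w'}EM_{w''}$, where $w'$ and $w''$ are the letters to the right and to the left of $w$. By (3) this matrix is within a factor $2$ of $M_{w'}M_+M_-M_{w''}$, and the same argument applies. $\blacksquare$

Write $J(d)=J(\{1,d+1\})$. Put
$$f=\min(F,1-F),\qquad g(y)=\int_0^\infty\frac{f(x)\,dx}{(x+y)^2},\qquad \kappa=\int_0^\infty\frac{f(x)}x\,dx=\int_0^1\frac{?(x)}x\,dx,$$
and let
$$\mathcal Lh(y)=h(y+1)+\frac1{(1+y)^2}\,h\Big(\frac y{1+y}\Big).$$
Note that $f(1/x)=f(x)$, and that $f$ decays faster than any power at $0$ and at $\infty$.

**Lemma 4.** *We have $J(d)=2^{1-d}m_{d-1}$, where $m_n=\int_0^\infty f(y)\,\mathcal L^ng(y)\,dy$.*

*Proof.* In Proposition 3, absorb the first letter of $w$ into $\ell$ and the last into $r$, and rescale the resulting vectors to $(1,x)$ and $(y,1)^T$. The logarithm of each scale factor is independent of one of these two letters, so it contributes nothing.

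Again $x$ and $y$ are independent with law $dF$. The two letters equal $\operatorname{sgn}(1-x)$ and $\operatorname{sgn}(1-y)$, and $\operatorname{sgn}(1-x)\,dF(x)=df(x)$. With $B_w(x,y)=(1,x)M_w(y,1)^T$, we obtain
$$J(d)=-2^{1-d}\sum_{|w|=d-1}\iint\log B_w(x,y)\,df(x)\,df(y).$$
Since $\det M_w=1$, we have $\partial_x\partial_y\log B_w=-B_w^{-2}$. Integrate by parts in both variables; the boundary terms vanish by the decay of $f$. It remains to note that $\sum_{|w|=n}B_w(x,\cdot)^{-2}$ is $\mathcal L^n$ applied to $(x+\cdot)^{-2}$. $\blacksquare$

We now make $\mathcal L$ self-adjoint by means of the Laplace and Hankel transforms. This device was used for the Gauss map in [16], for the Farey map in [3], and for the moments of $?(x)$ in [1].

**Lemma 5.** *There is a finite positive measure $\sigma$ on $[0,1]$ with $m_n=\int\tau^n\,d\sigma(\tau)$ for all $n\ge0$.*

*Proof.* In $L^2(0,\infty)$ let $e_y(t)=\sqrt t\,e^{-yt}$, so that $\langle e_x,e_y\rangle=(x+y)^{-2}$. Let $T$ be multiplication by $e^{-t}$. Let $H$ be the Hankel transform with kernel $\mathcal J_1(2\sqrt{st})$, where $\mathcal J_1$ is the Bessel function. It is a unitary involution, and
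$$Te_y=e_{y+1},\qquad He_y=y^{-2}e_{1/y},\qquad HTHe_y=(1+y)^{-2}e_{y/(1+y)}.$$
The operator $K=T+HTH$ is bounded, self-adjoint and positive. With $\Phi=\int_0^\infty f(x)e_x\,dx$, we get
$$g_n(y):=\mathcal L^ng(y)=\langle K^n\Phi,e_y\rangle,\qquad m_n=\langle K^n\Phi,\Phi\rangle.$$
By the spectral theorem, the $m_n$ are the moments of a measure $\sigma$ on $[0,\infty)$.

Each $g_n$ is a positive mixture of functions $(py+q)^{-2}$ with $p,q>0$. Also $H\Phi=\Phi$, the operator $H$ commutes with $K$, and $\mathcal L$ preserves integrals over $(0,\infty)$. Hence
$$g_n\ \text{decreases},\quad y^2g_n\ \text{increases},\quad g_n(y)=y^{-2}g_n(1/y),\quad\int_0^\infty g_n=\kappa. \tag{11}$$
It follows that $g_n(1)\le\kappa$ and $g_n(y)\le\kappa\max(1,y^{-2})$. So the $m_n$ are bounded, and $\sigma$ is carried by $[0,1]$. $\blacksquare$

**Theorem 4.** *The sequence $2^dJ(d)$, $d\ge1$, is completely monotone, and*
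$$J(d)\sim\frac{\kappa^2}{2^d\log d}\qquad(d\to\infty).$$

*Proof.* The first claim follows from Lemmas 4 and 5. For the second, let $G_z=\sum_{n\ge0}z^ng_n$ for $0<z<1$. This function has the first three properties in (11), and $G_z=g+z\mathcal LG_z$. By the symmetry in (11), this equation takes the form
$$G_z(y)=g(y)+zG_z(y+1)+\frac z{y^2}\,G_z\Big(1+\frac1y\Big),$$
an inhomogeneous version of the three term equation of Lewis and Zagier [15]. Put $h_z(u)=G_z(1+u)$ for $u\ge0$. Iteration gives
$$h_z(u)=\sum_{n\ge1}z^{n-1}g(n+u)+\sum_{n\ge1}\frac{z^n}{(n+u)^2}\,h_z\Big(\frac1{n+u}\Big). \tag{12}$$

Integrating over $[0,1]$, we find
$$\int_0^1\big(1-z^{\lfloor1/u\rfloor}\big)h_z(u)\,du=\int_1^\infty z^{\lfloor y\rfloor-1}g(y)\,dy\longrightarrow\frac\kappa2\qquad(z\uparrow1).$$
The monotonicity properties give $1-2u\le h_z(u)/h_z(0)\le1$. Furthermore,
$$\int_0^1\big(1-z^{\lfloor1/u\rfloor}\big)du=\frac{1-z}z\log\frac1{1-z},\qquad u\big(1-z^{\lfloor1/u\rfloor}\big)\le1-z.$$
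Consequently
$$G_z(1)\sim\frac{\kappa}{2(1-z)\log\frac1{1-z}}. \tag{13}$$

Next we find the shape of $G_z$. By the monotonicity properties, the functions $G_z/G_z(1)$ are locally equicontinuous and bounded by $\max(1,y^{-2})$. Let $G$ be a limit point as $z\uparrow1$, and put $h(u)=G(1+u)$. Since $G_z(1)\to\infty$, equation (12) yields
$$h(u)=\sum_{n\ge1}\frac1{(n+u)^2}\,h\Big(\frac1{n+u}\Big),\qquad h(0)=1.$$
On $[0,1]$ this says that $h$ is an invariant density of the Gauss map. By ergodicity, $h(u)=1/(1+u)$ there. The equation extends this formula to all $u\ge0$, and the symmetry then gives $G(y)=1/y$ for all $y>0$.

By dominated convergence and (13),
$$\sum_{n\ge0}m_nz^n=\int_0^\infty fG_z\,dy\sim\kappa\,G_z(1)\sim\frac{\kappa^2}{2(1-z)\log\frac1{1-z}}.$$
Karamata's theorem [7, XIII.5] states that a monotone sequence whose generating function is asymptotic to $(1-z)^{-1}S(\frac1{1-z})$, with $S$ slowly varying, is asymptotic to $S(n)$. The sequence $m_n$ is monotone by Lemma 5. Hence $m_n\sim\kappa^2/(2\log n)$, and Lemma 4 finishes the proof. $\blacksquare$

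The values in [13, Table I] give $2^dJ(d)\approx0.262,\ 0.245,\ 0.233,\ 0.226,\ 0.218,\ 0.211$ for $d=1,\dots,6$. By Theorem 4, this slow decrease continues all the way to zero. The factor $1/\log d$ comes from the neutral fixed point of the Farey map, as it does in the theorem of Kesseböhmer and Stratmann [12] on sum-level sets of continued fractions.

## 7. Conclusion

Theorem 1 is not special to the modular group. Replace the off-diagonal entry $1$ of $M_\pm$ by any $\alpha\in(0,2)$; the values $\alpha=2\cos(\pi/q)$ give parabolic elements of the Hecke groups. Then $UM_sU$ is a positive multiple of $L\big(s(1-c)/2\big)$, with $c=(2-\alpha)/(2+\alpha)$. The argument of Section 3 applies with the radius $\frac13$ replaced by $(1-c)/2$, so these chains are ferromagnetic too.

The positivity also has an interpretation in terms of the Ising model. Expanding the trace gives
$$\operatorname{tr}L(x_1)\cdots L(x_k)=(1+c^k)\Big\langle\prod_{j=1}^k\Big(1+\frac{ix_js_j}{\sqrt c}\Big)\Big\rangle,$$
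where the average is over a nearest neighbour Ising ring with spins $s_j$ and coupling $\operatorname{artanh}c$. So $\operatorname{tr}M_w$ is proportional to the partition function of this ring in the imaginary fields $i\pi w_j/6$. From this point of view, the sign of $J_k(X)$ reflects the alternating signs of the Ursell functions, established for all Ising ferromagnets by Shlosman [17]. The proof in Section 3 does not use that theorem.

## References

[1] G. Alkauskas, *The moments of Minkowski question mark function: the dyadic period function*, Glasgow Math. J. 52 (2010), 41–64.

[2] O. F. Bandtlow, J. Fiala, P. Kleban, T. Prellberg, *Asymptotics of the Farey fraction spin chain free energy at the critical point*, arXiv:0909.2878.

[3] C. Bonanno, S. Graffi, S. Isola, *Spectral analysis of transfer operators associated to Farey fractions*, Rend. Lincei Mat. Appl. 19 (2008), 1–23.

[4] P. Contucci, P. Kleban, A. Knauf, *A fully magnetizing phase transition*, J. Stat. Phys. 97 (1999), 523–539; arXiv:math-ph/9811020.

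[5] P. Contucci, A. Knauf, *The phase transition of the number-theoretical spin chain*, Forum Math. 9 (1997), 547–567.

[6] M. Degli Esposti, S. Isola, A. Knauf, *Generalized Farey trees, transfer operators and phase transitions*, Comm. Math. Phys. 275 (2007), 297–329.

[7] W. Feller, *An introduction to probability theory and its applications*, vol. II, 2nd ed., Wiley, 1971.

[8] J. Fiala, P. Kleban, *Generalized number theoretic spin chain: connections to dynamical systems and expectation values*, arXiv:math-ph/0503030.

[9] J. Fiala, P. Kleban, A. Özlük, *The phase transition in statistical models defined on Farey fractions*, J. Stat. Phys. 110 (2003), 73–86.

[10] F. Guerra, A. Knauf, *Free energy and correlations of the number-theoretical spin chain*, J. Math. Phys. 39 (1998), 3188–3202.

[11] D. G. Kelly, S. Sherman, *General Griffiths' inequalities on correlations in Ising ferromagnets*, J. Math. Phys. 9 (1968), 466–484.

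[12] M. Kesseböhmer, B. O. Stratmann, *On the asymptotic behaviour of the Lebesgue measure of sum-level sets for continued fractions*, Discrete Contin. Dyn. Syst. 32 (2012), 2437–2451.

[13] P. Kleban, A. E. Özlük, *A Farey fraction spin chain*, Comm. Math. Phys. 203 (1999), 635–647; arXiv:cond-mat/9808182.

[14] A. Knauf, *On a ferromagnetic spin chain*, Comm. Math. Phys. 153 (1993), 77–115.

[15] J. Lewis, D. Zagier, *Period functions for Maass wave forms. I*, Ann. of Math. 153 (2001), 191–258.

[16] D. Mayer, *On the thermodynamic formalism for the Gauss map*, Comm. Math. Phys. 130 (1990), 311–333.

[17] S. B. Shlosman, *Signs of the Ising model Ursell functions*, Comm. Math. Phys. 102 (1986), 679–686.

[18] J. Singer, *Positive limit-Fourier transform of Farey fractions*, arXiv:1310.2709.
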